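\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Controllability of debonding in several dimensions]{Controllability of a dynamic debonding model in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

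\subjclass[2020]{35L05, 35R35, 93B05, 93C20, 74H20.}
\keywords{Boundary controllability; dynamic debonding; Griffith's criterion; hyperbolic free boundary problems.}

\begin{abstract}
We consider the wave equation coupled with Griffith's criterion in dimension $n\ge2$, where the debonding front is a hypersurface of unknown shape. We prove that a boundary control can drive the front exactly onto any smooth graph over the controlled boundary that lies ahead of it, and arrest it there, in optimal time. If the linear wave equation is observable in the target domain, then the final displacement and velocity can be prescribed exactly as well. Otherwise they can be prescribed approximately. No symmetry or analyticity is assumed, and the target need not be close to the initial state.
\end{abstract}

\maketitle

\section{Introduction}

A thin film, glued to a rigid substrate, is peeled off by moving its edge $\Gamma$. At time $t$ the detached part occupies a region $\Omega_t$, bounded by $\Gamma$ and by the \emph{debonding front} $S_t$. The transverse displacement $y$ satisfies
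\begin{equation}\label{eq.wave}
\begin{cases}
\pt^2y-\Delta y=0 & \text{in }\Omega_t,\\
y=u & \text{on }\Gamma,\\
y=0 & \text{on }S_t,\\
(y,\pt y)(0,\cdot)=(y_0,y_1) & \text{in }\Omega_0.
\end{cases}
\end{equation}
The front is part of the unknown. Its velocity $V$ along the outer unit normal $\nu$ obeys \emph{Griffith's criterion}
\begin{equation}\label{eq.griffith}
V\ge0,\qquad G\le\kappa,\qquad V(G-\kappa)=0,\qquad\text{where } G=\tfrac12(1-V^2)|\partial_\nu y|^2 .
\end{equation}
Here $G$ is the dynamic energy release rate. The toughness $\kappa$ is an arbitrary smooth positive function of $x$.

The one-dimensional model is due to Freund \cite{Fre90}, and its well-posedness was established in \cite{DLN16}. Radial solutions in the plane were constructed in \cite{LMS20}, and the criterion for general fronts was formulated in \cite{LMRS23}. These works do not solve the coupled problem for fronts without symmetry. Existence and uniqueness of the controlled solutions must therefore be proved here as well.

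We work in the following geometry. Let $n\ge2$, and let $\Gamma$ be a smooth closed connected hypersurface of $\R^n$, or of the flat cylinder $\mathbb T^{n-1}\times\R$, with unit normal $\mathbf e$. We assume that $(r,\omega)\mapsto\omega+r\mathbf e(\omega)$ embeds $(-r_0,L)\times\Gamma$, where $r_0>0$ and $0<L\le\infty$, and we use $(r,\omega)$ as coordinates. A \emph{front} is a smooth function $\ell:\Gamma\to(0,L)$, and we write
\[
\Omega(\ell)=\{0<r<\ell(\omega)\},\qquad S(\ell)=\{r=\ell(\omega)\}.
\]
Then $\Omega_t=\Omega(\ell(t,\cdot))$ for an unknown $\ell(t,\omega)$ with $\ell(0,\cdot)=\ell_0$. This covers three basic situations.
\begin{itemize}
\item \emph{Strip:} $\Gamma=\mathbb T^{n-1}\times\{0\}$ and $r=x_n$.
\item \emph{Blister:} $\Gamma$ bounds a convex hole, and the front spreads outward.
\item \emph{Island:} $\Gamma=\{|x|=L\}$ and $r=L-|x|$. The glued region is a shrinking star-shaped set.
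\end{itemize}
Given a target state $(\bar\ell,\bar y_0,\bar y_1)$ and a time $T$, we look for a control $u$ such that
\begin{equation}\label{eq.goal}
\ell(T,\cdot)=\bar\ell,\qquad y(T,\cdot)=\bar y_0,\qquad \pt y(T,\cdot)=\bar y_1 .
\end{equation}

\subsection{Control of Waves and Free Boundaries}

In a fixed domain, exact controllability of the wave equation amounts to an observability inequality \cite{Lio88}, which holds under the geometric control condition \cite{BLR92}. Approximate controllability only requires Holmgren's theorem; see \cite{Bel17} for a version in smooth norms. Domains whose motion is given in advance are treated in \cite{BC81,Sha19}.

The closest work to ours is that of De Nitti and Shao \cite{DS25}, who solved the control problem \eqref{eq.goal} for $n=1$. They describe the reachable states through an initial and a final branch of the front, and they compute the control from d'Alembert's formula. When the final branch is static, their conditions are $T>2\bar\ell$ and $|\bar y_1+\bar y_0'|^2\le2\kappa(\bar\ell)$, together with the requirement that $\bar\ell$ lies beyond the initial branch. They point out that their method does not extend to higher dimensions.

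The difficulty is not just the lack of a formula. For $n=1$, one can choose the motion of the front, read the Cauchy data on it from \eqref{eq.griffith}, and solve sidewise up to $\Gamma$. For $n\ge2$, this is a Cauchy problem on a timelike hypersurface, which is ill-posed; see \cite{SZ21} for the corresponding linear control problem. Moreover, the final position of the front is now a function, all of whose values must be matched at once.

For other free boundary problems in several dimensions, we mention small-data control of water waves \cite{ABH18}, control of a linearized Stefan problem \cite{GM22}, and approximate control of the shape of a fluid region \cite{GH10}.

\subsection{Novel Contributions and Outline}

We assume that the initial state generates an \emph{admissible initial branch} (Definition \ref{def.initial}), and that $\bar\ell$ lies strictly beyond the end of this branch. For a film at rest, this just means $\bar\ell>\ell_0$. We prove the following.
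\begin{itemize}
\item \emph{Control of the front (Theorem \ref{thm.front}).} For every $T>\max\bar\ell$, there is a control such that $\ell(t,\cdot)=\bar\ell$ for all $t\ge T$. This time is optimal. No observability is needed.
\item \emph{Control of the full state (Theorem \ref{thm.state}).} Suppose that the target has an \emph{admissible final branch} (Definition \ref{def.final}) and that $T>2\max\bar\ell$. Then we reach $\bar\ell$ exactly and $(\bar y_0,\bar y_1)$ approximately. If $T$ also exceeds the observability time of the linear wave equation in $\Omega(\bar\ell)$, then \eqref{eq.goal} holds exactly.
\item \emph{Star-shaped glued regions (Corollary \ref{cor.island}).} In the island geometry, \eqref{eq.goal} is achieved in any time $T>2L$, whatever the shapes and the toughness.
\end{itemize}
The controls are Lipschitz and piecewise smooth. The solutions they generate are unique among Lipschitz solutions with $BV$ gradient.

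Our condition on the target is necessary, up to the strictness of an inequality, for the front to be at rest during the final branch. Unlike \cite{DS25}, we do not treat targets at which the front is still moving, nor $C^1$ controls.

Section \ref{sec.prelim} contains the linear tools and the well-posedness results. Section \ref{sec.adm} gives lower bounds on the control time and defines the two branches. The main results are stated and proved in Section \ref{sec.control}.

\subsection{Comments on the Proof}

As in \cite{DS25}, we first expand the domain and then set the final state. The mechanisms are different, and they rest on three observations.
\begin{enumerate}
\item \emph{The front can be guided approximately.} A prescribed motion of the front can be realized by a distributed force that is flat on the front. By Holmgren's theorem, such a force is close to $\Box w$ for some $w$ that vanishes near the front. The function $w$ may be huge, but the nonlinearity acts only on the front and does not see it.
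\item \emph{A moving front can be stopped exactly.} The guided front crosses $S(\bar\ell)$ at a time $\theta(\omega)$ that we do not control exactly. We send in a discontinuity of the gradient that reaches each point of $S(\bar\ell)$ precisely at time $\theta(\omega)$. It has no effect on the earlier motion, and it lowers $G$ strictly below $\kappa$. The error in the shape is thus traded for an error in timing, which is harmless.
\item \emph{A stopped front can be held.} The problem is now linear, with the constraint $G<\kappa$. The approximation in (1) respects this constraint, and a small linear control removes the remaining error.
\end{enumerate}

Several classical ideas enter the proof. The density argument goes back to Malgrange, and Runge-type approximation was used to move interfaces by Glass and Horsin \cite{GH10}. We treat characteristic data by Rendall's method \cite{Ren90}. The stability of moving fronts is a quasilinear Neumann problem of the kind studied in \cite{SN89}; we solve it with Alinhac's good unknown \cite{Ali89} and the Nash--Moser theorem. The uniqueness proof is a relative energy argument in the spirit of \cite{Daf79}.

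\section{Preliminaries}\label{sec.prelim}

Smooth means $C^\infty$ up to the boundary. A function is \emph{flat} on a set if it vanishes there together with all its derivatives. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. We write $\Box=\pt^2-\Delta$, and $\partial_r$ is always taken at fixed $t$. For space-time covectors we set
\[
\q(\xi,\zeta)=\xi_x\cdot\zeta_x-\xi_t\zeta_t,\qquad \q(\xi)=\q(\xi,\xi).
\]
Given $\ell(t,\omega)$, we let $Q=\{0<t<T,\ 0<r<\ell\}$ and $\Sigma=\{r=\ell\}$. Accents and indices on $\ell$ carry over to $Q$ and $\Sigma$.

\subsection{Representations of the Solution}

\begin{definition}\label{def.sol}
A \emph{solution} on $[0,T]$ is a pair $(\ell,y)$ in which $\ell:[0,T]\times\Gamma\to(0,L)$ and $y:\overline Q\to\R$ are Lipschitz, $dy\in BV(Q)$, and \eqref{eq.wave}--\eqref{eq.griffith} hold. The wave equation is understood in distributions, and the other conditions hold almost everywhere in the sense of traces.
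\end{definition}

Note that \eqref{eq.griffith} forces $V<1$. Let $\n=\nu-V\,dt$ be the outer conormal of $\Sigma$. Since $y=0$ on $\Sigma$, we have there
\begin{equation}\label{eq.G}
dy=(\partial_\nu y)\,\n,\qquad 2G=\q(dy).
\end{equation}

\emph{Null coordinates.} Let $s=t-r$ and $D=\pt+\partial_r$. In the coordinates $(s,r,\omega)$, the field $D$ is the derivative with respect to $r$, and
\begin{equation}\label{eq.boxnull}
\Box=(2D+\Delta r)\,\partial_s-\Delta,
\end{equation}
where $\Delta$ now acts at fixed $s$. If $\ell$ is smooth and $|\pt\ell|<1$, then $\Sigma=\{r=\lambda(s,\omega)\}$ with $\partial_s\lambda=\pt\ell/(1-\pt\ell)$. In this case \eqref{eq.G} becomes
\begin{equation}\label{eq.Gnull}
2G=(Dy)^2\big(1+2\partial_s\lambda+|\nabla\lambda|^2\big),
\end{equation}
where $\lambda(s,\cdot)$ is regarded as a function of $x$ that does not depend on $r$.

\emph{Optical functions.} An \emph{optical function} for a front $\ell$ is a smooth function $\varphi$, defined near $\overline{\Omega(\ell)}$, such that
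\[
|\nabla\varphi|=1,\qquad \partial_r\varphi>0,\qquad \partial_\nu\varphi>0\ \text{ on }S(\ell).
\]
An example is $r$ plus a constant. The gradient lines of $\varphi$ are straight segments, which enter $\Omega(\ell)$ through $\Gamma$ and leave it through $S(\ell)$. The hypersurface $\{t=\varphi(x)\}$ is characteristic. Hence, if a continuous function is smooth and solves the wave equation on each side of it, then it solves the wave equation across it.

\emph{Energy.} Let $X=\pt+a\partial_r$, with $a$ smooth and $|a|<1$. To a function $w$ we associate the current
\[
J=-(Xw)\,(-\pt w,\nabla w)+\tfrac12\big(\q(dw)+w^2\big)X .
\]
It is causal and future-directed, its time component $J^0$ is comparable to $|dw|^2+w^2$, and
\[
\Div J=(Xw)\Box w+O(J^0).
\]
Its flux through a characteristic hypersurface depends only on $w$ and its tangential derivatives. If $w$ is Lipschitz with $dw\in BV$ and $\Box w\in L^\infty$, then the divergence identity follows by mollification, and the divergence theorem applies because $J\in BV\cap L^\infty$. If $dw=A\n-p$ at a point of $\Sigma$, then expanding the definition gives
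\begin{equation}\label{eq.flux}
\n(J)=\tfrac12\n(X)\big(\q(p)+w^2-A^2\q(\n)\big)+p(X)\,\q(\n,dw).
\end{equation}

We will use the following \emph{energy principle}. Let $J\in BV\cap L^\infty$ be a causal future-directed field, with bounded divergence, on the part of $Q$ between two characteristic hypersurfaces $\{t=\varphi_\pm\}$. Suppose that:
\begin{itemize}
\item its flux through $\{t=0\}$ and $\{t=\varphi_-\}$ vanishes;
\item its outflow through $\Gamma$ and $\Sigma$ is nonnegative;
\item $\int\Div J\le C\int J^0$ on almost every time slice.
\end{itemize}
Then $J=0$. Indeed, the outflow through $\{t=\varphi_+\}$ is nonnegative by causality, so Gronwall's lemma applies. Here $\Sigma$, being timelike, meets $\{t=\varphi_\pm\}$ in sets of measure zero.

\subsection{Linear Tools}

\begin{lemma}\label{lem.formal}
Let $\ell$ be smooth with $|\pt\ell|<1$, and work on a bounded time interval. Let $F$ be smooth near $\Sigma$, and let $b_0,b_1$ be smooth on $\Sigma$. There is a smooth function $Z$ such that $Z=b_0$ and $DZ=b_1$ on $\Sigma$, and $\Box Z-F$ is flat on $\Sigma$. Moreover:
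\begin{enumerate}
\item[(i)] $Z$ can be supported in any neighborhood of $\operatorname{supp}b_0\cup\operatorname{supp}b_1\cup(\Sigma\cap\operatorname{supp}F)$;
\item[(ii)] if $F,b_0,b_1$ are flat on $\{s=s_1\}$, then so is $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $(s,\xi,\omega)$ with $\xi=r-\lambda(s,\omega)$. Since $\Sigma$ is not characteristic, the equation determines each $z_k=\partial_\xi^kZ|_{\xi=0}$. It is obtained by applying linear differential operators on $\Sigma$ to $b_0$, $b_1$ and the Taylor coefficients of $F$. For sufficiently small $\eps_k$, Borel's series $\sum_k\chi(|\xi|/\eps_k)\,z_k\,\xi^k/k!$ converges in $C^\infty$, and its sum has all the stated properties.
\end{proof}

The next lemma turns distributed forces into boundary controls. A \emph{triangle} with apex $(t,x)$ is a set
\[
\{(t+\tau,\,x-\sigma e):\ 0\le\sigma\le\sigma_0,\ |\tau|\le\sigma\},\qquad |e|=1 .
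\]
Its \emph{base} is the side $\sigma=\sigma_0$.

\begin{lemma}\label{lem.dense}
Let $O\subset\R\times\{-r_0<r<L\}$ be open. Suppose that each point of $O\cap\{r\ge0\}$ is the apex of a triangle contained in $O$ whose base lies in $\{r<0\}$. Let $F\in C_c^\infty(O)$, let $K\subset\{r\ge0\}$ be compact, and let $m\in\mathbb N$ and $\eps>0$. Then there is $w\in C_c^\infty(O)$ such that
\[
\|\Box w-F\|_{C^m(K)}<\eps .
\]
\end{lemma}

\begin{proof}
Suppose not. By the Hahn--Banach theorem, some distribution $z$ supported in $K$ annihilates $\Box C_c^\infty(O)$ but not $F$. Thus $\Box z=0$ in $O$, and $z=0$ in $\{r<0\}$.

We use the following form of Holmgren's theorem \cite[Theorem 8.6.8]{Hor90}. Let $X_1\subset X_2$ be open convex sets such that every characteristic hyperplane meeting $X_2$ meets $X_1$. Then a distributional solution in $X_2$ that vanishes in $X_1$ vanishes in $X_2$.

A characteristic hyperplane that meets a triangle also meets its base. We may therefore take for $X_1$ and $X_2$ the $\delta$-neighborhoods of the base and of the triangle, with $\delta$ small. (On the cylinder, we lift to $\R^n$.) It follows that $z=0$ in $O$, so $z$ annihilates $F$, a contradiction.
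\end{proof}

Finally, we recall what we need from linear control theory. For a front $\ell$, let $T_c(\ell)\in(0,\infty]$ be the infimum of the times $\tau$ for which
\begin{equation}\label{eq.obs}
\|(z,\pt z)(0)\|_{H^1_0\times L^2}^2\le C\int_0^\tau\!\!\int_\Gamma|\partial_\nu z|^2
\end{equation}
holds for all solutions of $\Box z=0$ in $\Omega(\ell)$ that vanish on $\partial\Omega(\ell)$. This time is finite under the geometric control condition \cite{BLR92}.

Call a smooth pair $(z_0,z_1)$ \emph{compatible} on a component of the boundary if $\Delta^kz_0=\Delta^kz_1=0$ there for all $k\ge0$. Let $\tau>T_c(\ell)$. By Ervedoza and Zuazua \cite{EZ10}, each pair that is compatible on $\partial\Omega(\ell)$ is reached from rest, for the linear wave equation, by a Dirichlet control in $C_c^\infty((0,\tau)\times\Gamma)$. This control depends on the pair linearly and continuously in the $C^\infty$ topologies.

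\subsection{Well-Posedness}

We first show that a moving front is stable under small forces.

\begin{proposition}\label{prop.stab}
Let $\ell^a:[0,T]\times\Gamma\to(0,L)$ be smooth with $|\pt\ell^a|<1$, and let $K=[0,T]\times\{0\le r\le L'\}$, where $\max\ell^a<L'<L$. Let $Y\in C^\infty(K)$ satisfy $Y=0$ and $\q(dY)=2\kappa$ on $\Sigma^a$.

Then there are $m$, $\eps_0>0$ and $C$ with the following property. If $f\in C^\infty(K)$ is flat on $\{t=0\}$ and $\|f\|_{C^m}<\eps_0$, then there is a smooth pair $(\ell,y)$ such that
\begin{equation}\label{eq.stab}
\Box y=\Box Y+f\ \text{ in }Q,\qquad y=0,\ \ \q(dy)=2\kappa\ \text{ on }\Sigma,\qquad \|\ell-\ell^a\|_{C^2}\le C\|f\|_{C^m}.
\end{equation}
If $f=0$ in $\{s\le s_1\}$, then $(\ell,y)$ coincides with $(\ell^a,Y)$ in $\{s\le s_1\}$.
\end{proposition}

\begin{proof}
We use the Nash--Moser theorem in Hamilton's form \cite[III.1.1.1 and II.3.1.1]{Ham82}. It states that a smooth tame map between tame Fr\'echet spaces is locally invertible, with smooth tame inverse, if its derivative is invertible on an open set and the family of inverses is continuous and tame.

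Our spaces consist of smooth functions on compact cylinders that are flat on $\{t=0\}$. They are tame by Seeley extension and \cite[II.1.3]{Ham82}. Nonlinear differential operators and compositions are smooth tame maps \cite[II.2]{Ham82}.

\underline{Step 1.} We fix the domain. Since $\partial_rY\ne0$ on the connected set $\Sigma^a$, we may assume $\partial_rY<0$ there. Let $M=[0,1]_\rho\times\Gamma$ and $\C=[0,T]\times M$. For small $\psi\in C^\infty(\C)$, define $\Phi_\psi$, $y_\psi$ and $\ell_\psi$ by
\[
\Phi_\psi(t,\rho,\omega)=(t,\ \rho\ell^a+\beta\psi,\ \omega),\qquad
y_\psi\circ\Phi_\psi=Y\circ\Phi_0+(1-\beta)\psi,\qquad \ell_\psi=\ell^a+\psi|_{\rho=1}.
\]
Here $\beta(\rho)\in[0,1]$ is a cutoff that equals $1$ near $\rho=1$, vanishes near $\rho=0$, and is supported where $(\partial_rY)\circ\Phi_0<0$. By construction, $y_\psi=0$ on $\Sigma_\psi$. Consider
\[
\mathcal P(\psi,f)=\Big((\Box y_\psi-\Box Y-f)\circ\Phi_\psi,\ \ (\q(dy_\psi)-2\kappa)\circ\Phi_\psi|_{\rho=1},\ \ \psi|_{\rho=0},\ \ f\Big).
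\]
This map is smooth and tame, and $\mathcal P(0,0)=0$.

A variation $h$ of $\psi$ induces a variation $\dot y$ of $y_\psi$ given by
\[
v:=\dot y\circ\Phi_\psi=\mu h,\qquad \mu=1-\beta-\beta\,(\partial_ry_\psi)\circ\Phi_\psi>0 .
\]
Up to multiples of $v$ and the variation of $f$, the first two components of $\mathcal P$ vary by $(\Box\dot y)\circ\Phi_\psi$ and $2\q(dy_\psi,d\dot y)\circ\Phi_\psi$. For every $\psi$, the covector $dy_\psi$ is a nonzero conormal to $\Sigma_\psi$. Inverting the derivative of $\mathcal P$ therefore amounts to solving
\begin{equation}\label{eq.lin}
-\partial_\alpha(a^{\alpha\gamma}\partial_\gamma v)+cv=F_1\ \text{ in }\C,\qquad
(a^{\rho\gamma}\partial_\gamma v+bv)|_{\rho=1}=F_2,\qquad v|_{\rho=0}=F_3,
\end{equation}
with $v$ and $F=(F_1,F_2,F_3)$ flat on $\{t=0\}$. Here $a^{\alpha\gamma}$ is the pull-back of $\q$ multiplied by the Jacobian, and the divergence refers to the product density on $\C$. The coefficients $\mathfrak a=(a,b,c)$ are smooth tame functions of $(\psi,f)$.

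We have $a^{tt}<0$. The spatial block $(a^{ij})$ is positive definite for small $\psi$, because $\Phi_0$ maps $\pt$ to the timelike vector $\pt+\rho\,\pt\ell^a\,\partial_r$. We restrict to a neighborhood of the origin on which these bounds are uniform and $\|\mathfrak a\|_{C^1}$ is bounded.

\underline{Step 2.} We solve \eqref{eq.lin}. Extend $b,F_2,F_3$ as functions independent of $\rho$. After subtracting $F_3$ from $v$, we may assume $F_3=0$. Then \eqref{eq.lin} says that, for all $\zeta\in H^1(M)$ vanishing on $\{\rho=0\}$,
\begin{equation}\label{eq.weak}
\int_M\big[-\pt(a^{t\gamma}\partial_\gamma v)\,\zeta+a^{j\gamma}\partial_\gamma v\,\partial_j\zeta\big]=\int_M(g\,\zeta+g^j\partial_j\zeta).
\end{equation}
Here $g=F_1-cv-b\,\partial_\rho v$ and $g^\rho=F_2-bv$, and the other $g^j$ vanish.

Take $\zeta=\pt v$. The top-order terms containing $a^{tj}$ cancel, and the term $g^j\partial_j\pt v$ can be integrated by parts in $t$. With $\C_\tau=\C\cap\{t<\tau\}$, we obtain
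\begin{equation}\label{eq.basic}
\|dv(\tau)\|_{L^2(M)}^2\le C\Big(\|v\|_{H^1(\C_\tau)}^2+\|g\|_{L^2(\C_\tau)}^2+\sum_j\|\pt g^j\|_{L^2(\C_\tau)}^2\Big).
\end{equation}
Gronwall's lemma gives uniqueness and the bound $\|v\|_{H^1(\C)}\le C\|F\|_{C^1}$. The same estimate applies to the Galerkin approximations of \eqref{eq.weak} and to all their time derivatives. This yields a solution whose time derivatives all lie in $L^2(0,T;H^1(M))$ and vanish at $t=0$. Elliptic regularity on $M$, applied inductively, shows that it is smooth.

For the tame estimate, let $W$ be a product of at most $k-1$ vector fields, chosen among $\pt$ and a finite family spanning $T\Gamma$. Then $Wv$ satisfies an identity of the form \eqref{eq.weak}. By Leibniz's rule, the norms of the new $g$ and $\pt g^j$ in $L^2(\C_\tau)$ are bounded by
\[
C\sum_{i=1}^k\|\mathfrak a\|_{C^i}\|v\|_{H^{k+1-i}(\C_\tau)}+C\|F\|_{C^k}\le C\big(\|v\|_{H^k(\C_\tau)}+E_k\big),
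\]
where $E_k=\|F\|_{C^k}+\|\mathfrak a\|_{C^k}\|F\|_{C^1}$. The inequality follows by interpolation, whose constants do not depend on $\tau$ because $v$ extends by zero to $t<0$. Since $a^{\rho\rho}>0$, the equation expresses the remaining $\rho$-derivatives through the others, so that
\[
\|v\|_{H^k(\C_\tau)}\le C\Big(\sum_W\|Wv\|_{H^1(\C_\tau)}+E_k\Big).
\]
Now \eqref{eq.basic} and Gronwall's lemma give $\|v\|_{H^k(\C)}\le C_kE_k$. By Sobolev embedding, the family of inverses is tame. It is also continuous, as one sees by applying this estimate to the difference of two solutions.

\underline{Step 3.} The Nash--Moser theorem gives a smooth map $f\mapsto\psi$ near $f=0$ with $\mathcal P(\psi,f)=(0,0,0,f)$. Integrating its derivative along the segment $\sigma f$, $0\le\sigma\le1$, gives the bound in \eqref{eq.stab}.

Suppose that $f=0$ in $\{s\le s_1\}$, and let $(\ell_\sigma,y_\sigma)$ correspond to $\sigma f$. Then $\dot y=\partial_\sigma y_\sigma$ solves $\Box\dot y=f$. It has zero initial data and vanishes on $\Gamma$. On $\Sigma_\sigma$ it satisfies, for some smooth $b$,
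\[
\q(dy_\sigma,d\dot y)+b\dot y=0,\qquad \partial_\sigma\ell_\sigma=-\dot y/\partial_ry_\sigma .
\]
Choose a smooth $k$ with $\q(dy_\sigma,dk)=b$ on $\Sigma_\sigma$. Then $w=e^k\dot y$ satisfies $\q(\n,dw)=0$ there. For $X=\pt+(r\,\pt\ell_\sigma/\ell_\sigma)\partial_r$, which is tangent to $\Gamma$ and $\Sigma_\sigma$, the current of $w$ has no flux through either. The energy principle gives $\dot y=0$ in $\{s\le s_1\}$. Hence $\max(\ell_\sigma,t-s_1)$ does not depend on $\sigma$, and neither does $y_\sigma$ in $\{s\le s_1\}$.
\end{proof}

We turn to uniqueness for the solutions that we are going to construct.

\begin{definition}\label{def.regular}
A solution $(\ell,y)$ is \emph{regular} if there are optical functions $\varphi_1<\dots<\varphi_{k-1}$ for $\ell(T,\cdot)$ with the following property. Set $\varphi_0=-\infty$ and $\varphi_k=\infty$. In each region $R_j=\{\varphi_{j-1}<t<\varphi_j\}$, the solution coincides with a smooth pair $(\ell^j,y^j)$, defined slightly beyond $\overline{Q\cap R_j}$, such that $y^j=0$ on $\Sigma^j$ and one of the following holds.
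\begin{itemize}
\item \emph{Static phase:} $\pt\ell^j=0$, and $\q(dy^j)<2\kappa$ on $\overline{\Sigma\cap R_j}$.
\item \emph{Moving phase:} $0<\pt\ell^j<1$, $\q(dy^j)=2\kappa$ on $\Sigma^j$, and $\Box y^j=0$ where $r<\ell^j$ and $t>\varphi_{j-1}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop.unique}
Let $(\ell,y)$ be a regular solution. Every solution $(\tilde\ell,\tilde y)$ with the same initial state and the same control coincides with it.
\end{proposition}

\begin{proof}
Suppose that the solutions agree up to some time $\tau\ge0$. It suffices to show that they agree on $[0,\tau+\eps]$. We work on this interval, where $\tilde\Sigma$ is as close to $\Sigma$ as we wish if $\eps$ is small. Constants may depend on the Lipschitz bounds of $(\tilde\ell,\tilde y)$. We prove by induction on $j$ that
\begin{equation}\label{eq.ind}
\tilde\Sigma\cap\{t<\varphi_j\}\subset\Sigma,\qquad \tilde y=y\ \text{ in }\tilde Q\cap\{t<\varphi_j\}.
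\end{equation}
The function $t-\varphi_j$ decreases with $r$, and it increases along each curve $t\mapsto(t,\ell(t,\omega),\omega)$. Hence the inclusion in \eqref{eq.ind} implies that $\tilde\ell(\cdot,\omega)=\ell(\cdot,\omega)$ until this curve meets $\{t=\varphi_j\}$. It also implies that $\tilde Q$ and $Q$ agree in $\{t<\varphi_j\}$.

Assume \eqref{eq.ind} for $j-1$, and set $\delta=r-\ell^j$. We apply the energy principle in $\tilde Q\cap R_j$. In both cases below, $w$ vanishes on $\Gamma$ and on $\{t=\varphi_{j-1}\}$, and it has zero initial data. The symbols $\n,\nu,V,G$ refer to $(\tilde\ell,\tilde y)$.

\underline{Static phase.} By the induction hypothesis and the monotonicity of $\tilde\ell$, we have $\delta\ge0$ on $\tilde\Sigma\cap R_j$, and $\delta\le0$ on $\tilde Q\cap\{t=\varphi_{j-1}\}$. Take $w=\tilde y-y^j$ and $X=\pt$. We have $VG=V\kappa$ and $|\pt y^j|\le C|\delta|$. Hence \eqref{eq.flux}, with $p=dy^j$, gives
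\[
\n(J)=V\big(\kappa-\tfrac12\q(dy^j)-\tfrac12(y^j)^2\big)+\pt y^j\,\q(\n,dw)\ge cV-C\delta\qquad\text{on }\tilde\Sigma\cap R_j,
\]
for some $c>0$. Add to $J$ the field
\[
J'=c\,\mathbf 1_{\{\delta>0\}}(\pt+\Lambda\delta\,\partial_r).
\]
Where $\delta>0$, its outflow is $c(-V+\Lambda\delta\,\nu\cdot\nabla r)$, and $\nu\cdot\nabla r$ has a positive lower bound. So $\n(J+J')\ge0$ if $\Lambda$ is large. We then take $\eps$ so small that $\Lambda\delta<1$, which makes $J'$ causal.

The field $J'$ is tangent to $\{\delta=0\}$. Therefore both $\Div J'$ and $\Box w$ are bounded by $C\mathbf 1_{\{\delta>0\}}$, and the energy principle gives $J+J'=0$. Thus $\delta\le0$ and $w=0$ in $\tilde Q\cap R_j$, which proves \eqref{eq.ind}.

\underline{Moving phase.} We first find a smooth function $k$ such that, near $\Sigma^j$,
\begin{equation}\label{eq.eik}
p:=dy^j-y^j\,dk\qquad\text{satisfies}\qquad \q(p)+(y^j)^2=2\kappa .
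\end{equation}
After division by $y^j$, this equation reads
\[
\frac{\q(dy^j)-2\kappa}{y^j}-2\q(dy^j,dk)+y^j\big(\q(dk)+1\big)=0 .
\]
The first term is smooth, and $\Sigma^j$ is not characteristic for this first-order equation. So the method of characteristics gives a solution with $k=0$ on $\Sigma^j$, which we extend smoothly.

Choose $X=\pt+a\partial_r$ with $0\le a<1$, such that $a=0$ near $\Gamma$ and $p(X)=0$ near $\Sigma^j$. This is possible because $p(X)=0$ means $a=\pt\ell^j\in(0,1)$ on $\Sigma^j$. Take $w=e^{-k}(\tilde y-y^j)$. On $\tilde\Sigma$ we have $w=-e^{-k}y^j$ and $dw=e^{-k}(d\tilde y-p)$. By \eqref{eq.flux} and \eqref{eq.eik},
\[
\n(J)=e^{-2k}\,\n(X)\,(\kappa-G)\ge0 .
\]
Indeed, $G=\kappa$ where $V>0$, while $\n(X)=a\,\nu\cdot\nabla r\ge0$ where $V=0$.

Next, $|\Box w|\le C(|dw|+|w|+\delta_+)$, and we must bound the last term. For fixed $(t,\omega)$, the points of $\tilde Q\cap R_j$ with $\delta>0$ form an $r$-interval $I$. If $I$ is nonempty, its right endpoint is $\tilde\ell(t,\omega)$. Otherwise the corresponding point of $\tilde\Sigma$ would lie in $\{t<\varphi_{j-1}\}$, and then $I\subset Q\cap R_j\subset\{\delta<0\}$. At this endpoint we have $\delta\le C|w|$. Hence
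\[
\int_I\delta^2\,dr\le C\,|I|\,w(t,\tilde\ell,\omega)^2\le C\int_I\big(w^2+|\partial_rw|^2\big)\,dr .
\]
The energy principle now gives $w=0$. In particular, $y^j$ vanishes at each point of $\tilde\Sigma$ with $\varphi_{j-1}\le t<\varphi_j$, so these points lie on $\Sigma$. This proves \eqref{eq.ind}.
\end{proof}

\section{Admissible solutions}\label{sec.adm}

\subsection{Constraints on the Control Time}

\begin{proposition}\label{prop.time}
Let $(\ell,y)$ be a solution with $y_0=y_1=0$ and $\ell(T,\cdot)=\bar\ell>\ell_0$. Then $T\ge\max\bar\ell$. If, in addition, $y(T,\cdot)=\pt y(T,\cdot)=0$ and $\operatorname{ess\,sup}\pt\ell<1$, then $T\ge2\max\bar\ell$.
\end{proposition}

\begin{proof}
For $w=y$, formula \eqref{eq.flux} gives $\n(J)=-\n(X)G$. This is nonnegative for $X=\pt$, so the energy principle gives $y=0$ in $Q\cap\{t<r\}$. Thus $G=0$, and hence $V=0$, on $\Sigma\cap\{t<r\}$. It follows that
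\begin{equation}\label{eq.cone}
\ell(t,\omega)\le\max(\ell_0(\omega),t),
\end{equation}
which proves the first claim.

For the second, take a constant $a$ with $\operatorname{ess\,sup}\pt\ell<a<1$. Then $\n(X)>0$ and $\n(J)\le0$. The energy principle, applied backward in time, gives $y=0$ and $V=0$ in $\{t>T-r\}$. Hence $\ell(T-\bar\ell(\omega),\omega)=\bar\ell(\omega)$, and \eqref{eq.cone} yields $\bar\ell\le T-\bar\ell$.
\end{proof}

\subsection{The Initial Branch}

A \emph{state} is a triple $(\ell_0,y_0,y_1)$, where $\ell_0$ is a front and $y_0,y_1$ are smooth on $\overline{\Omega(\ell_0)}$. The control cannot act on the region $\{t<r\}$, so we need an assumption on what happens there.

Suppose that $(y_0,y_1)$ is compatible on $S(\ell_0)$. We can extend it across $\Gamma$ and solve the Dirichlet problem in a slightly larger domain. This gives a smooth solution $Y$ of $\Box Y=0$ in $\R\times\overline{\Omega(\ell_0)}$ that vanishes on $S(\ell_0)$. We call it a \emph{frozen evolution} of the state. Its restriction to $\{|t|\le r\}$ does not depend on the extension.

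\begin{definition}\label{def.initial}
A state $(\ell_0,y_0,y_1)$ has an \emph{admissible initial branch} in either of two cases.
\begin{itemize}
\item \emph{Static branch:} the data are compatible on $S(\ell_0)$, and the frozen evolution satisfies
\[
|\partial_\nu Y(t,x)|^2<2\kappa(x)\qquad\text{for }x\in S(\ell_0),\ \ 0\le t\le r(x).
\]
We then set $\ell_*=\ell_0$.
\item \emph{Moving branch:} for some $\eta>0$, the state generates a smooth solution $(\ell,Y)$ in $\{t\ge0,\ s\le\eta\}$ with $0<\pt\ell<1$, no condition being imposed on $\Gamma$. Writing its front as $r=\lambda(s,\omega)$, we then set $\ell_*=\lambda(0,\cdot)$.
\end{itemize}
\end{definition}

\subsection{The Final Branch}

\begin{definition}\label{def.final}
A state $(\bar\ell,\bar y_0,\bar y_1)$ has an \emph{admissible final branch} if $(\bar y_0,\bar y_1)$ is compatible on $S(\bar\ell)$ and the frozen evolution $\bar Y$ with these data at time $T$ satisfies
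\begin{equation}\label{eq.final}
|\partial_\nu\bar Y(t,x)|^2<2\kappa(x)\qquad\text{for }x\in S(\bar\ell),\ \ T-r(x)\le t\le T .
\end{equation}
\end{definition}

\begin{remark}
Condition \eqref{eq.final} does not depend on $T$. It holds for the film at rest, for all compatible data that are small in a high Sobolev norm, and for every equilibrium ($\Delta\bar y_0=0$, $\bar y_0=0$ on $S(\bar\ell)$, $\bar y_1=0$) with $|\nabla\bar y_0|^2<2\kappa$ on $S(\bar\ell)$. The same states have a static initial branch. For $n=1$, the condition reads $|\bar y_1+\bar y_0'|^2<2\kappa(\bar\ell)$, which is the strict form of the one in \cite{DS25}.
\end{remark}

\begin{remark}
Suppose that a solution reaches a compatible target, and that its front is at rest in $\{t\ge T-r\}$. By finite speed of propagation, it equals $\bar Y$ in this region. So \eqref{eq.griffith} implies \eqref{eq.final} with a non-strict inequality.
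\end{remark}

\section{Controllability}\label{sec.control}

\subsection{Main Results}

\begin{theorem}[Control of the front]\label{thm.front}
Assume the following:
\begin{enumerate}
\item[(i)] the state $(\ell_0,y_0,y_1)$ has an admissible initial branch;
\item[(ii)] $\bar\ell$ is a front with $\bar\ell>\ell_*$ on $\Gamma$.
\end{enumerate}
Let $T>\max\bar\ell$. Then there is a compactly supported Lipschitz control $u$ on $[0,\infty)\times\Gamma$ for which \eqref{eq.wave}--\eqref{eq.griffith} has a unique solution for all $t\ge0$, and this solution satisfies
\[
\ell(t,\cdot)=\bar\ell\qquad\text{for all }t\ge T .
\]
\end{theorem}

\begin{theorem}[Control of the full state]\label{thm.state}
Assume \textup{(i)} and \textup{(ii)}. Suppose that $(\bar\ell,\bar y_0,\bar y_1)$ has an admissible final branch and that $T>2\max\bar\ell$.
\begin{enumerate}
\item[(a)] For every $m\in\mathbb N$ and $\eps>0$, there is a Lipschitz control for which \eqref{eq.wave}--\eqref{eq.griffith} has a unique solution on $[0,T]$, and
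\[
\ell(T,\cdot)=\bar\ell,\qquad \|y(T,\cdot)-\bar y_0\|_{C^m}+\|\pt y(T,\cdot)-\bar y_1\|_{C^m}<\eps .
\]
\item[(b)] If also $T>T_c(\bar\ell)$, then the control can be chosen so that
\[
\ell(T,\cdot)=\bar\ell,\qquad y(T,\cdot)=\bar y_0,\qquad \pt y(T,\cdot)=\bar y_1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition \ref{prop.time}, the time in Theorem \ref{thm.front} is optimal for a film that starts at rest. Theorem \ref{thm.front} and Theorem \ref{thm.state}(a) also apply when $T_c(\bar\ell)=\infty$, as for a flat front in the strip or a spherical front in the blister. In (b), observability is required only in the target domain. We do not claim that it is necessary there.
\end{remark}

\subsection{Steering a Static Front}

The first lemma produces a true solution that nearly has a prescribed normal derivative on a static front.

\begin{lemma}\label{lem.static}
Let $\ell$ be a front, and write $\Omega=\Omega(\ell)$ and $S=S(\ell)$. Let $\varphi$ be an optical function with $0<2\varphi<T$ on $\overline\Omega$. Let $Z$ be smooth on $\{x\in\overline\Omega,\ \varphi\le t\le T\}$, and suppose that
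\[
Z=0\ \text{ on }S,\qquad \Box Z\ \text{ is flat on }\{t=\varphi\},\qquad \Box Z=0\ \text{ for }t\ge T-\varphi .
\]
For all $m$ and $\eps>0$, there is a smooth solution $y$ of $\Box y=0$ on the same set such that $y=0$ on $S$, the difference $y-Z$ is flat on $\{t=\varphi\}$, and
\[
|dy-dZ|<\eps\ \text{ on }S,\qquad \|y-Z\|_{C^m(\{t\ge T-\varphi\})}<\eps .
\]
Near $t=T$, the difference $y-Z$ vanishes on $\Gamma$. If $T-\max_\Gamma\varphi>T_c(\ell)$, then we can also arrange that $y$ and $Z$ have the same Cauchy data at $t=T$.
\end{lemma}

\begin{proof}
Let $K=[0,T]\times\overline\Omega$, and extend $F=\Box Z$ by zero to a smooth function on $K$. For small $r_1>0$, set
\[
O=\{-r_1<r<\ell(\omega),\ \ \varphi<t<T-\varphi\}.
\]
This set satisfies the hypothesis of Lemma \ref{lem.dense}. Indeed, take $e=\nabla\varphi(x)$. The segment $x-\sigma e$ crosses $\Gamma$ without meeting $S$, and $\varphi(x-\sigma e)=\varphi(x)-\sigma$ along it.

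We now make three approximations in $C^{m'}(K)$, with $m'$ large.
\begin{itemize}
\item Since $F$ is flat on $\{t=\varphi\}$ and $\{t=T-\varphi\}$, it is close to a function $F_1$ with compact support in $\{\varphi<t<T-\varphi\}$.
\item Lemma \ref{lem.formal} gives $Z'$, with compact support in the same region and zero Cauchy data on $S$, such that $F_1-\Box Z'$ is flat on $S$. Hence $F_1-\Box Z'$ is close to the restriction of some $F_2\in C_c^\infty(O)$.
\item By Lemma \ref{lem.dense}, $F_2$ is close to $\Box w$ for some $w\in C_c^\infty(O)$.
\end{itemize}
Thus $f=F-\Box Z'-\Box w$ is as small as we wish in $C^{m'}(K)$. It is supported in $\{\varphi\le t\le T-\varphi\}$, so it vanishes near $t=0$ and $t=T$.

Let $v$ solve $\Box v=-f$ with zero initial data and $v=0$ on $\partial\Omega$. Then $v$ is smooth, it vanishes for $t\le\varphi$, and $\|v\|_{C^{m+1}}\le C\|f\|_{C^{m'}}$. The function
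\[
y=Z-Z'-w+v
\]
solves the wave equation and vanishes on $S$. We have $dy-dZ=dv$ on $S$, and $y-Z=v$ for $t\ge T-\varphi$. This proves the first assertions.

The pair $(v,\pt v)(T)$ is compatible on $\partial\Omega$, and it is as small as we wish in any given norm. If $T-\max_\Gamma\varphi>T_c(\ell)$, then \cite{EZ10} provides a small smooth control, supported in $(\max_\Gamma\varphi,T)\times\Gamma$, that steers zero to $-(v,\pt v)(T)$. The corresponding solution is small in $C^{m+1}$ and vanishes for $t\le\varphi$. We add it to $y$.
\end{proof}

\subsection{Steering a Moving Front}

The second lemma starts from data on a characteristic hypersurface and moves the front along a prescribed path, up to a small error.

\begin{lemma}\label{lem.moving}
Let $0<s_1<s_2$, and let $\ell_1<\bar\ell$ be fronts. Let $a_0$ be smooth on $\overline{\Omega(\ell_1)}$, with
\begin{equation}\label{eq.start}
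a_0=0,\qquad 0<|\nabla a_0|^2<2\kappa\qquad\text{on }S(\ell_1).
\end{equation}
Then there is a smooth $\ell^a:\R\times\Gamma\to(0,L)$, with $0<\pt\ell^a<1$, whose graph meets $\{s=s_1\}$ at $r=\ell_1$ and $\{s=s_2\}$ at $r=\bar\ell$, and which has the following property. For all large $T'$ and all $\eps>0$, there is a smooth pair $(\ell^\sharp,y^\sharp)$ on $[0,T']$ such that:
\begin{enumerate}
\item[(i)] $\|\ell^\sharp-\ell^a\|_{C^2}<\eps$;
\item[(ii)] $\Box y^\sharp=0$ in $Q^\sharp\cap\{s\ge s_1\}$, while $y^\sharp=0$ and $\q(dy^\sharp)=2\kappa$ on $\Sigma^\sharp$;
\item[(iii)] $\Sigma^\sharp$ meets $\{s=s_1\}$ at $r=\ell_1$, and $y^\sharp=a_0$ on $\{s=s_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1.} We construct a formal solution at $s=s_1$. Extend $a_0$ smoothly to $\{-r_0<r<L\}$. We look for the Taylor coefficients $a_k=\partial_s^ky|_{s=s_1}$ and $\lambda_k=\partial_s^k\lambda|_{s=s_1}$, where $\lambda_0=\ell_1$. By \eqref{eq.boxnull} and \eqref{eq.Gnull}, we must satisfy
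\begin{equation}\label{eq.transport}
(2\partial_r+\Delta r)\,a_{k+1}=\Delta a_k
\end{equation}
and, to infinite order at $s=s_1$,
\begin{equation}\label{eq.corner}
y=0,\qquad 2\partial_s\lambda=\frac{2\kappa}{(Dy)^2}-1-|\nabla\lambda|^2\qquad\text{on }\{r=\lambda\}.
\end{equation}
Suppose that $a_0,\dots,a_k$ and $\lambda_0,\dots,\lambda_k$ are known. The $k$-th derivative of the second equation in \eqref{eq.corner} gives $\lambda_{k+1}$. The $(k+1)$-st derivative of the first then gives $a_{k+1}$ on $S(\ell_1)$. Finally, the linear ordinary differential equation \eqref{eq.transport} gives $a_{k+1}$ everywhere. Since $|\nabla a_0|^2=(\partial_ra_0)^2(1+|\nabla\ell_1|^2)$ on $S(\ell_1)$, assumption \eqref{eq.start} ensures that $\partial_ra_0\ne0$ there and that $\lambda_1>0$.

\underline{Step 2.} We construct an approximate solution. By Borel's lemma, and since $\lambda_1>0$ and $\ell_1<\bar\ell$, there is a smooth $\lambda:\R\times\Gamma\to(0,L)$ with these Taylor coefficients such that
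\[
\partial_s\lambda>0,\qquad \lambda(s_2,\cdot)=\bar\ell .
\]
Define $\ell^a$ by $\Sigma^a=\{r=\lambda(s,\omega)\}$. Then $0<\pt\ell^a<1$.

Let $\hat y$ be a smooth function with Taylor coefficients $a_k$, so that $\Box\hat y$ is flat on $\{s=s_1\}$. We apply Lemma \ref{lem.formal} on $\Sigma^a$ with
\[
F=-\Box\hat y,\qquad b_0=-\hat y,\qquad b_1=\pm\Big(\frac{2\kappa}{1+2\partial_s\lambda+|\nabla\lambda|^2}\Big)^{1/2}-D\hat y ,
\]
where the sign is that of $\partial_ra_0$ on $S(\ell_1)$. By \eqref{eq.corner}, these data are flat on $\{s=s_1\}$. Adding the resulting function to $\hat y$, we obtain a smooth $Y$ such that
\[
Y=0,\ \ \q(dY)=2\kappa\ \text{ on }\Sigma^a,\qquad Y=a_0\ \text{ on }\{s=s_1\},\qquad \Box Y\ \text{ is flat on }\Sigma^a\cup\{s=s_1\}.
\]

\underline{Step 3.} We remove the error. Let $K$, $m$, $\eps_0$ and $C$ be given by Proposition \ref{prop.stab} for $(\ell^a,Y)$ on $[0,T']$. For small $\delta>0$, set
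\[
F_\delta=\mathbf 1_{\{s>s_1\}}\,\chi\Big(\frac{r-\ell^a}{\delta}\Big)\Box Y,\qquad
O_\delta=\{s>s_1,\ \ -r_0<r<\ell^a-\delta\}.
\]
The function $F_\delta$ is smooth. Cut it off further, at scale $\delta$, near $\{s=s_1\}$ and $\Sigma^a$. By the flatness of $\Box Y$, this changes it by $O(\delta^N)$ in $C^m(K)$, for every $N$. The result is the restriction to $K$ of an element of $C_c^\infty(O_\delta)$.

The set $O_\delta$ satisfies the hypothesis of Lemma \ref{lem.dense}, with $e=\nabla r$. Indeed, $s$ is at least its value at the apex throughout such a triangle, and so is $\ell^a-r$, because $|\pt\ell^a|<1$. Hence, for small $\delta$, there is $w\in C_c^\infty(O_\delta)$ such that
\[
f=\Box w-F_\delta\qquad\text{satisfies}\qquad \|f\|_{C^m(K)}\le\delta^2 .
\]
The function $f$ vanishes in $\{s\le s_1\}$, and in particular near $t=0$. Proposition \ref{prop.stab} gives a pair $(\ell^\sharp,y)$ with
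\[
\|\ell^\sharp-\ell^a\|_{C^2}\le C\delta^2<\min(\delta,\eps).
\]
The constant $C$ does not depend on $\delta$ or $w$. Therefore $w$ vanishes near $\Sigma^\sharp$, and $F_\delta=\Box Y$ in $Q^\sharp\cap\{s\ge s_1\}$.

Set $y^\sharp=y-w$. This function satisfies the same conditions on $\Sigma^\sharp$ as $y$, and
\[
\Box y^\sharp=\Box Y+f-\Box w=\Box Y-F_\delta=0\qquad\text{in }Q^\sharp\cap\{s\ge s_1\}.
\]
Finally, (iii) follows from the last assertion of Proposition \ref{prop.stab}.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm.state}]
Choose $\eta>0$ so small that the following hold.
\begin{itemize}
\item The initial branch extends to $\{s\le\eta\}$, and its front stays below $\bar\ell$ there. In the static case, $|\partial_\nu Y|^2<2\kappa$ still holds on this extension.
\item The inequality in \eqref{eq.final} holds for $T-r-\eta\le t\le T$.
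\item $2(\max\bar\ell+\eta)<T$. In case (b), also $T-\eta>T_c(\bar\ell)$.
\end{itemize}
Set $s_1=\eta/4$ and $s_2=\eta/2$. We build the solution in three consecutive regions. The control will be its trace on $\Gamma$.

\underline{Step 1.} We construct a smooth solution in $\{s\le s_1\}$ whose front $\ell_1$ and trace $a_0$ on $\{s=s_1\}$ satisfy \eqref{eq.start}.

If the initial branch is moving, we use the branch itself. Then \eqref{eq.start} follows from \eqref{eq.Gnull}, since $G=\kappa$ and $\partial_s\lambda>0$.

If it is static, we load the front slightly. Let
\[
Z=\chi_0(s)\,Y+c\,\chi_1(s)\,(\ell_0(\omega)-r).
\]
Here $\chi_0$ and $\chi_1$ are cutoffs with values in $[0,1]$ and disjoint supports in $\{s<2s_1\}$, such that $\chi_0=1$ near $(-\infty,s_1/2]$ and $\chi_1(s_1)=1$. For small $c>0$, we have $|\partial_\nu Z|^2<2\kappa$ on $S(\ell_0)$, and $\partial_\nu Z\ne0$ there at $s=s_1$. Apply Lemma \ref{lem.static} with $\varphi=r+s_1/2$ and a large final time. The resulting solution continues $Y$ smoothly across $\{s=s_1/2\}$, and its normal derivative has the same two properties. So \eqref{eq.griffith} holds with $V=0$, and \eqref{eq.start} holds with $\ell_1=\ell_0$.

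\underline{Step 2.} We move the front across the target. Let $(\ell^\sharp,y^\sharp)$ be given by Lemma \ref{lem.moving}, with $\ell^\sharp$ so close to $\ell^a$ that $0<\pt\ell^\sharp<1$. For each $\omega$, there is a unique time $\theta(\omega)$ with
\[
\ell^\sharp(\theta(\omega),\omega)=\bar\ell(\omega).
\]
We regard $\theta$ as a function on $\bar S=S(\bar\ell)$. By the implicit function theorem, it is smooth and as close in $C^2$ as we wish to the restriction of $r+s_2$. The unit vector field
\[
e=\nabla_{\bar S}\theta+\big(1-|\nabla_{\bar S}\theta|^2\big)^{1/2}\nu\qquad\text{on }\bar S
\]
is thus well defined and $C^1$-close to $\nabla r$. Hence $(x,\sigma)\mapsto x-\sigma e(x)$, with $x\in\bar S$, parametrizes a neighborhood of $\overline{\Omega(\bar\ell)}$ diffeomorphically. By the method of characteristics, the formula
\[
\varphi(x-\sigma e(x))=\theta(x)-\sigma
\]
defines an optical function for $\bar\ell$. It equals $\theta$ on $\bar S$ and is $C^1$-close to $r+s_2$. In particular, we can ensure that
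\begin{equation}\label{eq.phi}
r+\tfrac38\eta<\varphi<r+\tfrac58\eta .
\end{equation}

We use $(\ell^\sharp,y^\sharp)$ in the region $\{r+s_1\le t\le\varphi\}$. Since $\pt\ell^\sharp<1$ and $\partial_r\varphi\le1$, the function $t-\varphi$ increases along the front. So the front stays in $\{t<\varphi\}$ until the time $\theta(\omega)$. Also, $(\varphi(x),x)\in\overline{Q^\sharp}$ for all $x\in\overline{\Omega(\bar\ell)}$, because $\ell^\sharp(t,\omega)\ge\bar\ell(\omega)-(\theta(\omega)-t)$ for $t\le\theta(\omega)$.

\underline{Step 3.} We stop the front on $\{t=\varphi\}$. Set $c_0(x)=y^\sharp(\varphi(x),x)$, which vanishes on $\bar S$. Define $c_1,c_2,\dots$ on $\overline{\Omega(\bar\ell)}$ by integrating along the gradient lines of $\varphi$:
\[
(2\nabla\varphi\cdot\nabla+\Delta\varphi)\,c_{k+1}=\Delta c_k,\qquad c_{k+1}|_{\bar S}=0 .
\]
Let $y^+$ be a Borel sum of the series $\sum_kc_k(x)(t-\varphi)^k/k!$. Then $y^+=0$ on $\bar S$ at all times. On $\{t=\varphi\}$, we have $y^+=y^\sharp$, and $\Box y^+$ is flat.

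We claim that
\begin{equation}\label{eq.drop}
|\partial_\nu y^+|^2<2\kappa\qquad\text{on }\bar S\cap\{t=\varphi\}.
\end{equation}
At such a point, $dy^+-dy^\sharp$ is a multiple of the null covector $dt-d\varphi$, and $\pt y^+=0$. Thus
\[
dy^+=dy^\sharp-\pt y^\sharp\,(dt-d\varphi).
\]
Write $dy^\sharp=A(\nu-V\,dt)$, where $\nu$ and $V$ are the normal and the velocity of the moving front, and $A\ne0$. Then
\[
|\partial_\nu y^+|^2=\q(dy^+)=2\kappa+2\pt y^\sharp\,\big(\pt y^\sharp+\nabla\varphi\cdot\nabla y^\sharp\big)
=2\kappa-2A^2V\,(\nu\cdot\nabla\varphi-V).
\]
We have $V>0$. For the reference front $\ell^a$ and the function $r+s_2$, the last factor equals $(1-\pt\ell^a)\,\nu\cdot\nabla r$, which is positive. It remains positive if $\ell^\sharp$ was chosen close enough to $\ell^a$. This proves \eqref{eq.drop}.

\underline{Step 4.} We hold the front and reach the target. On $\{x\in\overline{\Omega(\bar\ell)},\ \varphi\le t\le T\}$, set
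\[
Z=\chi\Big(\frac{t-\varphi}{\delta}\Big)\,y^++\chi\Big(\frac{T-\varphi-t}{\delta}\Big)\,\bar Y .
\]
By \eqref{eq.phi} and the choice of $\eta$, we have $0<2\varphi<T$. For small $\delta$, the two terms have disjoint supports, and the second is supported in $\{t\ge T-r-\eta\}$. By \eqref{eq.drop} and \eqref{eq.final}, we then have $|\partial_\nu Z|^2<2\kappa$ on $\bar S$ for $\varphi\le t\le T$.

The function $Z$ satisfies the hypotheses of Lemma \ref{lem.static}. We obtain a solution $y$ in $\{t\ge\varphi\}$ that vanishes on $\bar S$, satisfies $G<\kappa$ there, and equals $y^\sharp$ on $\{t=\varphi\}$. Its Cauchy data at time $T$ are as close as we wish to $(\bar y_0,\bar y_1)$. In case (b), we have $T-\max_\Gamma\varphi>T-\eta>T_c(\bar\ell)$, so they can be made equal to $(\bar y_0,\bar y_1)$.

\underline{Step 5.} We glue the three pieces along the characteristic hypersurfaces $\{t=r+s_1\}$ and $\{t=\varphi\}$. The resulting $\ell$ and $y$ are continuous and piecewise smooth, and $\ell(t,\omega)=\bar\ell(\omega)$ for $t\ge\theta(\omega)$. The wave equation holds across both hypersurfaces. On each piece of the front, either $V=0$ and $G<\kappa$, or $V>0$ and $G=\kappa$. So $(\ell,y)$ is a solution with the Lipschitz control $u=y|_\Gamma$. It is regular in the sense of Definition \ref{def.regular}, and hence unique by Proposition \ref{prop.unique}.
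\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.front}]
Run the construction above with the target $(\bar\ell,0,0)$, a final time $T_1>\max(T,2\max\bar\ell)$, and $\eta<T-\max\bar\ell$. By \eqref{eq.phi}, the front arrives at the time $\theta(\omega)<T$, and it stays at $\bar\ell$ up to time $T_1$.

Near $t=T_1$ we have $Z=0$, so Lemma \ref{lem.static} shows that $u=0$ there. The Cauchy data at time $T_1$ are thus compatible on the whole boundary, and they are as small as we wish in any $C^m$ norm. Continue the solution by the homogeneous Dirichlet problem in $\Omega(\bar\ell)$. The energies of all orders are conserved. By elliptic regularity and Sobolev embedding, $|\nabla y|^2<2\kappa$ on $S(\bar\ell)$ for all $t\ge T_1$. So \eqref{eq.griffith} continues to hold with $V=0$. The solution is regular on every long time interval, and hence unique.
\end{proof}

\begin{remark}
The proof also allows us to prescribe the history of the front approximately. Let $\lambda^\flat(s,\omega)$, $0\le s\le s_2$, be smooth with $\partial_s\lambda^\flat>0$, and suppose that it joins $\ell_*$ to $\bar\ell$. In Lemma \ref{lem.moving}, we may take $s_1$ small and $\lambda$ uniformly close to $\lambda^\flat$. The front then follows $\{r=\lambda^\flat\}$ within any given uniform tolerance, and it still stops exactly at $\bar\ell$.
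\end{remark}

When the glued region is star-shaped, the observability hypothesis holds automatically. We call a set \emph{strictly star-shaped} if it has the form $\{|x|\le R(x/|x|)\}$, with $R$ smooth and positive.

\begin{corollary}[Star-shaped glued regions]\label{cor.island}
Let $n\ge2$ and $T>2L$.
\begin{enumerate}
\item[(a)] In the island geometry, every state with an admissible initial branch can be steered exactly, in time $T$, to every state with an admissible final branch and $\bar\ell>\ell_*$.
\item[(b)] Let the film occupy a smooth domain $U\subset\{|x|<L\}$, and let $\kappa$ be smooth and positive on $\overline U$. Let $K_0\subset U$ and $K_1\subset\operatorname{int}K_0$ be strictly star-shaped. Then a Lipschitz Dirichlet control on $\partial U$ takes the film at rest and glued on $K_0$ to the film at rest and glued on $K_1$, in time $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
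In the island geometry, $\max\bar\ell<L$, and $x\cdot\nu<0$ on $S(\bar\ell)$. The multiplier method \cite{Lio88} gives \eqref{eq.obs} for every $\tau>2L$. So $T_c(\bar\ell)\le2L$, and (a) follows from Theorem \ref{thm.state}(b).

For (b), extend $\kappa$ to the ball, apply (a), and restrict the solution to $U$. The control is its trace on $\partial U$. The proof of Proposition \ref{prop.unique} applies in $U$ as well, since near the fixed boundary it only uses $X=\pt$ and $w=0$.
\end{proof}

\begin{remark}
The quantity $\max\bar\ell$ can be arbitrarily close to $L$. By Proposition \ref{prop.time}, the constant $2L$ in Corollary \ref{cor.island} therefore cannot be lowered within the class of solutions with $\operatorname{ess\,sup}\pt\ell<1$. This class contains all the solutions constructed here.
\end{remark}

\end{document}
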